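\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\MW}{\mathrm{MW}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\WO}{W^{\dagger}\Omega^{\bullet}}
\renewcommand\labelenumi{(\roman{enumi})}

\begin{document}

\title[Pole orders and infiniteness]{On pole orders and infiniteness of integral overconvergent de Rham--Witt cohomology modulo torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof that, for every affine smooth curve of positive genus over a perfect field of characteristic $p$, the first integral overconvergent de Rham--Witt cohomology modulo torsion fails to be finitely generated. The proof rests on the fact that such a curve has no rational function of degree one.
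\end{abstract}

\maketitle

\section*{Introduction}

Fix a perfect field $k$ of characteristic $p>0$, write $W$ for its Witt ring and put $K=W[1/p]$. The crystalline cohomology of a proper smooth variety over $k$ consists of finitely generated $W$-modules. For an open variety one uses rigid cohomology instead, which is finite dimensional \cite{Be} but has coefficients in $K$. When $X$ is smooth and quasi-projective, the overconvergent de Rham--Witt complex $\WO_X$ of Davis--Langer--Zink \cite{DLZ} supplies a $W$-module
\[
\Hb^i(X,\WO_X):=H^i(X,\WO_X)/\text{torsion}
\]
which spans $H^i_{\rig}(X/K)$, and one can ask whether it is a lattice.

Ertl--Shiho \cite{ESh} showed that it need not be. Their main examples are the curves $y^a+x^b+\overline{\alpha}=0$, in degree $i=1$. They take a basis of rational cohomology and a reduction algorithm from Denef--Vercauteren \cite{DV}, and estimate the $p$-adic valuations of the products which the algorithm produces. They also treat very general $C_{ab}$-curves, and conjecture that finite generation fails for all affine smooth curves of positive genus.

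Caro--D'Addezio \cite[Corollary 1.4.3]{CD} later described the module for every affine smooth $X$: it contains the whole part of $H^i_{\rig}(X/K)$ of Frobenius slope $<i$, with a finite free quotient. This implies the conjecture. (They report in \cite[\S 1.4]{CD} an earlier computation of Esnault--Kisin--Petrov for an elliptic curve minus its origin.) For curves, the slope method can be condensed as follows. A lift of Frobenius is divisible by $p$ on $1$-forms, so finite generation would force all slopes of $H^1_{\rig}(X/K)$ to be at least $1$. But this space contains the rational crystalline $H^1$ of the compactification, which in positive genus has a slope $<1$. This argument needs overconvergent lifts of Frobenius, the Frobenius-equivariant comparison with crystalline cohomology, and the slopes of a proper curve.

In this article, we prove the result for curves directly.

\begin{theorem}[= Theorem \ref{main}]
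Let $X$ be an affine smooth curve over $k$ of genus at least $1$. Then the $W$-module $\Hb^1(X,\WO_X)$ is not finitely generated.
\end{theorem}

This contains the main theorem of Ertl--Shiho together with its stronger forms \cite[Theorem 3.1, Corollary 3.2, Theorem 3.5]{ESh}. As in their article, we first pass to integral Monsky--Washnitzer cohomology. The rest is one observation. Suppose that a form has a single pole, with leading term $t^{-p^r}\,dt/t$, and that its class is torsion. Then a primitive, suitably scaled, reduces modulo $p$ to the $p^r$-th power of a function of degree one, so the genus is $0$. In positive genus, the filtration of cohomology modulo torsion by pole order must therefore jump at every power of $p$. We use no Frobenius action on cohomology, no basis or reduction algorithm, and not even the finite dimensionality of rational cohomology.

Two ingredients come from earlier work. The forms with large denominators in \cite[proof of Theorem 3.1]{ESh} also have poles of order $p^r+1$. Controlling a primitive through its Laurent expansions is the method by which Kedlaya \cite{Ke} bounds denominators from above; see also \cite{DV}, and \cite{vdB} for forms of bounded pole order on a lifted curve.

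\subsection*{Conventions}

A curve is a separated integral scheme of finite type and dimension one over $k$. The genus of an affine smooth curve $X$ is that of its smooth compactification $C$, taken over the field of constants. The points of $C\setminus X$ are called the points at infinity. A bar over a function denotes reduction modulo $p$, and $W((t))$ means $W[[t]][t^{-1}]$.

\section{Integral Monsky--Washnitzer cohomology}

In this section, we recall the complex with which we work; see \cite{MW} and \cite[\S 2]{vdP}.

Let $X=\Spec\overline{A}$ be an affine smooth curve over $k$. A \emph{lift} of $X$ is a smooth $W$-algebra $A$ with $A/pA=\overline{A}$. Its weak completion $A^\dagger$ is an $A$-subalgebra of the $p$-adic completion $\widehat{A}$, and $A^\dagger/pA^\dagger=\overline{A}$. The module of continuous differentials $\Omega^1_{A^\dagger}=A^\dagger\otimes_A\Omega^1_{A/W}$ is projective of rank one over $A^\dagger$, and so has no $p$-torsion. One puts
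\[
H^1_{\MW}(X/W):=\Omega^1_{A^\dagger}/dA^\dagger,\qquad
\Hb^1_{\MW}(X/W):=H^1_{\MW}(X/W)/\text{torsion}.
\]
Thus a form $\omega$ vanishes in $\Hb^1_{\MW}(X/W)$ exactly when $p^m\omega\in dA^\dagger$ for some $m\geq 0$. Lifts exist, and up to isomorphism these modules do not depend on the lift.

The following comparison is all that we need to know about $\WO_X$.

\begin{theorem}[{\cite[Corollary 3.25]{DLZ}; see also \cite{DZB}, \cite{ESp}}]\label{comparison}
For an affine smooth curve $X$ over $k$, the $W$-modules $H^1_{\MW}(X/W)$ and $H^1(X,\WO_X)$ are isomorphic.
\end{theorem}

If $k'/k$ is a finite extension, then $W'=W(k')$ is finite free over $W$, so $(A\otimes_WW')^\dagger=A^\dagger\otimes_WW'$. Consequently
\begin{equation}\label{basechange}
\Hb^1_{\MW}(X/W)\otimes_WW'\cong\bigoplus_{X'}\Hb^1_{\MW}(X'/W'),
\end{equation}
where $X'$ runs through the connected components of $X\otimes_kk'$.

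\section{Expansions at infinity}\label{sec:exp}

In this section, we define the filtration by pole order and record two standard facts about curves. Let $X=\Spec\overline{A}$ be an affine smooth curve with smooth compactification $C$. We assume that all points at infinity are $k$-rational, and single out one of them, $P_\infty$.

A \emph{system of expansions} on a lift $A$ consists of a $W$-algebra homomorphism $A\to W((t))$ for each point $P$ at infinity, whose reduction $\overline{A}\to k((t))$ is the Laurent expansion in a uniformizer of $\widehat{\mathcal{O}}_{C,P}$. By $p$-adic completion, every $f\in A^\dagger$ and every $\omega\in\Omega^1_{A^\dagger}$ then has an expansion at $P$,
\begin{equation}\label{expansion}
f=\sum_{i\in\Z}a_it^i,\qquad \omega=\sum_{i\in\Z}c_it^i\,\frac{dt}{t}\qquad(a_i,c_i\in W),
\end{equation}
with coefficients tending to $0$ as $i\to-\infty$. The expansion of $\overline{f}$ is $\sum\overline{a}_it^i$, and by continuity that of $df$ is $\sum ia_it^i\,dt/t$.

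\begin{definition}
For $n\geq 0$, let $F_n\subset\Omega^1_{A^\dagger}$ be the $W$-module of forms whose expansion lies in $t^{-n}W[[t]]\,dt/t$ at $P_\infty$, and in $W[[t]]\,dt$ at the other points at infinity. An element of $F_n$ is \emph{monic} if its coefficient $c_{-n}$ at $P_\infty$ is $1$.
\end{definition}

\begin{lemma}\label{monic}
There is a lift of $X$ with a system of expansions such that $F_n$ has a monic element for every $n\geq1$.
\end{lemma}

\begin{proof}
Every proper smooth curve over $k$ lifts to a proper smooth curve over $W$ \cite[Expos\'e III, Corollaire 7.4]{SGA1}. Let $\mathcal{C}$ be such a lift of $C$, and lift each point at infinity to a section of $\mathcal{C}$ by Hensel's lemma. These sections are disjoint and their sum is ample, so their complement is $\Spec A$ for a lift $A$ of $X$. A local equation $t$ of the section through $P$ identifies $\widehat{\mathcal{O}}_{\mathcal{C},P}$ with $W[[t]]$, which gives the expansion $A\to W((t))$.

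Let $\mathcal{P}$ be the section through $P_\infty$. The coefficient $c_{-n}$ fits into an exact sequence
\[
H^0\bigl(\mathcal{C},\Omega^1_{\mathcal{C}/W}((n+1)\mathcal{P})\bigr)\xrightarrow{\ c_{-n}\ }W\longrightarrow H^1\bigl(\mathcal{C},\Omega^1_{\mathcal{C}/W}(n\mathcal{P})\bigr).
\]
For $n\geq1$ we have $H^1(C,\Omega^1_C(nP_\infty))=0$ by Serre duality, so the last term vanishes by Nakayama's lemma. Any preimage of $1$ gives a monic element of $F_n$.
\end{proof}

\begin{remark}\label{explicit}
We shall need monic elements only for large $n$. For the main examples of \cite{ESh} they can be written down, so that Lemma \ref{monic} is unnecessary there. Let $A=W[x,y]/(y^a+x^b+\alpha)$, where $\alpha\in W^\times$ and $a,b\geq2$ are coprime and prime to $p$. By symmetry we may take $a$ odd. An expansion at the unique point at infinity is
\[
x=t^{-a},\qquad y=-t^{-b}(1+\alpha t^{ab})^{1/a}.
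\]
Every $n>ab$ equals $ai+bj$ for some $i,j\geq1$, and $-a^{-1}x^{i-1}(-y)^j\,dx$ is then a monic element of $F_n$.
\end{remark}

\begin{lemma}\label{power}
If the expansion of $u\in k(C)$ at $P_\infty$ lies in $k((t^{p^r}))$, then $u$ is a $p^r$-th power in $k(C)$.
\end{lemma}

\begin{proof}
If $r\geq1$, then $du=0$. As $k$ is perfect, this means that $u=v^p$ with $v\in k(C)$. The expansion of $v$ lies in $k((t^{p^{r-1}}))$, and we conclude by induction on $r$.
\end{proof}

\section{Infiniteness in positive genus}

In this section, we prove the theorem. The key step is the following proposition, in which we keep the setting of Section \ref{sec:exp}.

\begin{proposition}\label{key}
Let $q=p^r$ with $r\geq1$. If a monic element $\omega$ of $F_q$ vanishes in $\Hb^1_{\MW}(X/W)$, then $C\cong\mathbf{P}^1_k$.
\end{proposition}

\begin{proof}
Write $p^m\omega=df$ with $f\in A^\dagger$ and $m\geq0$ minimal. In the notation \eqref{expansion}, at each point at infinity we have
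\begin{equation}\label{coefficients}
ia_i=p^mc_i\qquad(i\in\Z).
\end{equation}
At $P_\infty$, the case $i=-q$ reads $-qa_{-q}=p^m$, so $m\geq r\geq 1$. The function $\overline{f}\in\overline{A}$ now has three properties.
\begin{enumerate}
\item It is not constant. Otherwise $f=c+pf_1$ with $c\in W$ and $f_1\in A^\dagger$, and then $p^{m-1}\omega=df_1$, against the choice of $m$.
\item On $C$ it has a pole of order at most $q$ at $P_\infty$ and no other pole. Indeed, as $\omega\in F_q$, equation \eqref{coefficients} gives $a_i=0$ for $i<-q$ at $P_\infty$, and for $i<0$ at the other points at infinity.
\item It equals $h^q$ for some $h\in k(C)$. Indeed, $q$ divides $ia_i$ by \eqref{coefficients}, so $\overline{a}_i=0$ unless $q$ divides $i$, and Lemma \ref{power} applies.
\end{enumerate}
Hence $h$ is a nonconstant function whose only pole is a simple pole at $P_\infty$. So $h\colon C\to\mathbf{P}^1_k$ has degree one and is an isomorphism.
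\end{proof}

\begin{theorem}\label{main}
Let $X$ be an affine smooth curve over $k$ of genus at least $1$. Then the $W$-module $\Hb^1(X,\WO_X)$ is not finitely generated.
\end{theorem}

\begin{proof}
By Theorem \ref{comparison} it is enough to treat $\Hb^1_{\MW}(X/W)$, and by \eqref{basechange} we may assume that the points at infinity are $k$-rational. Choose a lift as in Lemma \ref{monic}, and let $M_n$ be the image of $F_n$ in $\Hb^1_{\MW}(X/W)$.

Let $q=p^r$ with $r\geq1$, and let $\omega\in F_q$ be monic. For any $\eta\in F_{q-1}$, the form $\omega-\eta$ is again a monic element of $F_q$, so its class is nonzero by Proposition \ref{key}. Thus $M_{q-1}\neq M_q$. The chain $M_0\subset M_1\subset\cdots$ therefore never becomes stationary. As $W$ is noetherian, $\Hb^1_{\MW}(X/W)$ is not finitely generated.
\end{proof}

The infiniteness results of \cite{ESh} for curves are special cases.

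\begin{corollary}
Let $k$ be any perfect field of characteristic $p>0$.
\begin{enumerate}
\item Let $a,b\geq2$ be coprime and prime to $p$. Then $\Hb^1(X,\WO_X)$ fails to be finitely generated for every $C_{ab}$-curve $X$ over $k$, in particular for $y^a+x^b+\overline{\alpha}=0$ with $\overline{\alpha}\in k^\times$.
\item It fails to be finitely generated for infinitely many affine smooth curves over $k$ with pairwise non-isomorphic smooth compactifications.
\end{enumerate}
\end{corollary}

\begin{proof}
A $C_{ab}$-curve is affine and smooth of genus $(a-1)(b-1)/2\geq1$ (see \cite{DV}), which gives (i). For (ii), take the curves $y^a+x^b+1=0$ with $a$ a fixed prime different from $p$ and $b$ running through the primes not dividing $ap$. Their genera are distinct.
\end{proof}

\begin{remark}
The hypothesis on the genus cannot be dropped, since the module is finitely generated in genus $0$ \cite[Proposition 3.7]{ESh}. Together with that result, Theorem \ref{main} gives \cite[Conjecture 3.8]{ESh}. The higher dimensional examples of \cite[Theorem 3.9, Remark 3.10]{ESh} are deduced there from the case of curves by functoriality, so they too no longer depend on any computation with $C_{ab}$-curves.
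\end{remark}

\end{document}
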